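\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Hec}{\mathscr{H}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\St}{St}
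\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\title[Smooth principal series and L-invariants]{Smooth principal series, L-invariants and derivatives of Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For groups with discrete series, Gehrmann and Rosso proved that the automorphic $\LI$-invariants of a cuspidal representation are given by derivatives of Hecke eigenvalues in a $p$-adic family.
We give a simpler proof of their theorem under the same hypotheses.

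Both sides are read off from a single obstruction class in the cohomology of the \emph{smooth} principal series.
The argument needs no Koszul resolution, no spectral sequence and no higher extension groups of generalized Steinberg representations.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Consider a weight two newform $f$ on $\Gamma_0(pN)$, where the prime $p$ does not divide $N$, and suppose that $U_pf=f$.
The cohomology of $p$-arithmetic groups attaches two $p$-adic numbers $\LI^{\pm}(f)$ to $f$.
These are Darmon's $\LI$-invariants \cite{Da}, modelled on those of Teitelbaum \cite{Te}.
A theorem of Bertolini, Darmon and Iovita \cite{BDI} expresses both through the $U_p$-eigenvalue $a_p(k)$ of the Hida family containing $f$:
\begin{equation}\label{classical}
\LI^{\pm}(f)=-2a_p'(2).
\end{equation}

Darmon's construction was carried over to Hilbert modular forms by Spie\ss{} \cite{Sp1} and to semisimple groups over a number field $F$ by Gehrmann \cite{Ge}.
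There one starts from a cuspidal representation $\pi$ that is Steinberg at a prime $\p$.
For each simple root $i$ and each sign character $\epsilon$ one obtains a subspace
\[\LI_i(\pi,\p)^{\epsilon}\subseteq\Hom^{\ct}(F_\p^\ast,E),\]
where $E$ is a $p$-adic field.
The main theorem of Gehrmann and Rosso \cite[Theorem 3.16]{GR} extends \eqref{classical} to this setting, when the group has discrete series and the family through $\pi$ is \'etale over weight space.
The eigenvalues at $\p$ of the family form a character $\chi_\alpha$ of a maximal torus.
The theorem says that all first derivatives of $\chi_\alpha\circ i^\vee$ lie in $\LI_i(\pi,\p)^\epsilon$, and that this subspace has codimension one.
Our purpose is to give a simpler proof of both assertions (see Theorem \ref{main}).

\medskip
The proof in \cite{GR} lifts the family to a class with values in the dual of a deformed locally analytic principal series.
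To do so it extends the Koszul resolution of Kohlhaase and Schraen \cite{KS} to affinoid coefficients, builds a smooth Koszul resolution as well, and compares the resulting spectral sequences.
The passage back to $\LI$-invariants and the lower bound for their codimension rest on the higher extension groups of generalized Steinberg representations, computed by Dat \cite{Dat} and Orlik \cite{Or}.

The later versions of the formula known to us keep the Koszul resolution.
It is used by Gehrmann and Pati \cite{GP} for $\PGL_2$ in higher weight, and by Barrera Salazar, Graham and Williams \cite{BGW} for $\GL_n$; we do not treat these variants.
Tarrach \cite{Ta} has generalized the resolution itself.
For Hilbert modular forms, Spie\ss{} \cite{Sp2} compares automorphic and Galois $\LI$-invariants by another method, based on Shimura curves.

\medskip
Our starting point is that the extensions defining $\LI$-invariants have \emph{smooth} quotients.
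It is therefore enough to extend the class of $\pi$ to those vectors of the deformed principal series that become smooth modulo the deformation parameter.
In Section \ref{sec1} we attach to each first-order deformation $\lambda$ of the trivial character the obstruction $\ob_\lambda$ to doing so.
It lies in the cohomology of the smooth principal series, which is governed by the Iwahori--Hecke algebra.

We then compute this class in two ways.
In Section \ref{sec2} we restrict it to the representations induced from larger parabolic subgroups.
This shows that it vanishes exactly when $\lambda\circ i^\vee\in\LI_i(\pi,\p)^\epsilon$ for all $i$ (Proposition \ref{first}).
In Section \ref{sec3} we evaluate it on the relations $U_t-1$ that define the smooth principal series.
This shows that it vanishes exactly when $\lambda$ is a derivative of $\chi_\alpha$ (Proposition \ref{second}).
Since both criteria are equivalences, the codimension statement needs no separate argument.
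Apart from the facts used to set up $\LI$-invariants and overconvergent families, we quote only the classical theory of Iwahori--Hecke algebras and Franke's theorem that arithmetic cohomology is automorphic.

\medskip
Several ideas are borrowed.
Testing $\LI$-invariants against first-order deformations of principal series is the idea of \cite[Section 2]{GR}, and Proposition \ref{first} is a two-sided counterpart of Lemma 2.2 there.
The description of $\p$-arithmetic cohomology by smooth $\Hom$ and $\Ext$ groups comes from \cite{Ge}; see also \cite{GP}.
Lemma \ref{presentation} is classical.
Lemma \ref{control} is the contraction argument behind the control theorems of Hida and Ash--Stevens, and Lemma \ref{lift} is a standard use of Nakayama's lemma, as in \cite{BDJ}.
The extension-by-zero map in Section \ref{formula} is the augmentation map of \cite{KS}.
We prove what we need of each of these.
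The new steps are the restriction to vectors with smooth reduction and the computation in Proposition \ref{second}.

\subsection*{Notations}
We write $E[\varepsilon]$ for the dual numbers over $E$, $\Hom^{\ct}$ for continuous homomorphisms, $V'$ for the continuous $E$-dual of $V$, and $\cf$ for a trivial character.
Analytic always means $\Q_p$-analytic.
Smooth representations carry the finest locally convex topology, and compact inductions carry the direct sum topology.

\subsection*{The setup}
Let $F$ be a number field with adele ring $\A$, let $\p$ be a prime of $F$ above $p$, and let $G$ be a connected adjoint semisimple group over $F$ that splits over $F_\p$.
Put $G_\p=G(F_\p)$ and $G_\infty=G(F\otimes\mathbb{R})$.
We assume that $G_\infty$ has discrete series.
Let $\mathfrak g$ be its complexified Lie algebra, $K_\infty$ a maximal compact subgroup and $q=\frac12\dim G_\infty/K_\infty$.
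A character $\epsilon\colon\pi_0(G_\infty)\to\{\pm1\}$ is fixed throughout.

Choose a split maximal torus and a Borel subgroup $T\subseteq B\subseteq G_\p$, with simple roots $\Delta$, Weyl group $W$ and opposite unipotent radical $\overline N$.
Let $G_{\p,0}$ be the group of integral points of a Chevalley model adapted to $T$, and let $I\subseteq G_{\p,0}$ be the Iwahori subgroup of elements lying in $B$ modulo $\p$.
Put
\[T_0=T\cap I,\qquad \overline N_1=\overline N\cap I,\qquad T^-=\{t\in T\mid \ord_\p(i(t))\le0\text{ for all }i\in\Delta\}.\]
As $G$ is adjoint, we may choose $t_j\in T^-$ for $j\in\Delta$ with $\ord_\p(j(t_j))=-1$ and $i(t_j)=1$ for $i\ne j$.
These elements form a basis of $T/T_0$.
For $t\in T^-$ let $U_t$ be the Hecke operator of the double coset
\begin{equation}\label{cosets}
ItI=\bigsqcup_{u\in\overline N_1/t\overline N_1t^{-1}}utI,
\end{equation}
and put $U_j=U_{t_j}$.
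Compact induction and coinduction are always from $I$ to $G_\p$.

Let $\pi$ be a cuspidal automorphic representation of $G(\A)$ such that $\pi_\p$ is the Steinberg representation and $\pi_\infty$ is tempered and cohomological for trivial coefficients.
Let $E/\Q_p$ be a finite extension containing a number field over which $\pi^\infty$ has a model.
We regard $\pi^\infty$ as a representation over $E$, and we embed $E$ into $\CC$ over that number field.
Fix a factorizable compact open subgroup $K^\p\subseteq G(\A^{\p,\infty})$ with
\[\sigma=(\pi^{\p,\infty})^{K^\p}\ne0.\]
This is an absolutely simple module over the $E$-valued Hecke algebra $\T^\p$ of level $K^\p$.

Let $\T_{\sph}$ be the commutative algebra generated by the $U_t$ and by the Hecke operators at the places where $K^\p$ is hyperspecial.
The latter are central in $\T^\p$.
Let $\m\subseteq\T_{\sph}$ be the maximal ideal of $\pi$.
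Finally, let $X$ be the locally symmetric space of level $K^\p\times I$, and write $\HH^d(X,E)$ for the $\epsilon$-part of its cohomology.
We make the following two assumptions, which are implied by the hypotheses of the same names in \cite{GR}.

\begin{Hyp}[SMO]
Suppose that an automorphic representation $\pi'$ agrees with $\pi$ at all finite places other than $\p$, has a non-zero $I$-fixed vector at $\p$, and has non-zero $(\mathfrak g,K_\infty^\circ)$-cohomology.
Then $\pi'_\p\cong\pi_\p$.
\end{Hyp}

\begin{Hyp}[NE]
The localization $\HH^d(X,E)_\m$ vanishes for $d\ne q$.
\end{Hyp}

\section{Automorphic L-invariants}\label{sec1}
We recall Gehrmann's definition and introduce the obstruction class.

\subsection{Cohomology of \texorpdfstring{$\p$}{p}-arithmetic groups}
For a $G_\p$-module $D$ let $\mathcal C(D)$ be the module of all maps $G(\A^{\p,\infty})/K^\p\to D$, with the natural action of $G(F)$ twisted by $\epsilon$.
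For a representation $V$ of $G_\p$ on a locally convex $E$-vector space we put
\[\bH^d(V)=\HH^d(G(F),\mathcal C(V')).\]
This is a contravariant functor to $\T^\p$-modules.
A short exact sequence of representations that splits as a sequence of topological vector spaces gives a long exact sequence.
All sequences to which we apply $\bH^d$ split in this sense.

For an $I$-module $D$ we put $\HH^d(X,D)=\HH^d(G(F),\mathcal C(\Coind D))$.
By Shapiro's lemma this is a finite sum of cohomology groups of arithmetic groups, and for $D=E$ it is the group introduced above.
We have
\[\bH^d(\cind V)=\HH^d(X,V').\]

\subsection{Extensions and \texorpdfstring{$\LI$}{L}-invariants}
For a parabolic subgroup $P\supseteq B$ let $i_P^\infty$ be the space of locally constant $E$-valued functions on $P\backslash G_\p$, and put $v_P^\infty=i_P^\infty/\sum_{Q\supsetneq P}i_Q^\infty$.
Let $P_i\supseteq B$ be the parabolic subgroup whose Levi factor has $i$ as its only simple root.
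The Steinberg representation is
\[\St=v_B^\infty=i_B^\infty\Big/\sum_{i\in\Delta}i_{P_i}^\infty.\]
Locally analytic and continuous functions give in the same way $\St^{\an}$ and $\St^{\ct}$.
Let $\II$ be the space of locally analytic $E$-valued functions on $B\backslash G_\p$.

Let $\lambda\in\Hom^{\ct}(T,E)$, viewed also as a homomorphism on $B$, and put $\lambda_i=\lambda\circ i^\vee$.
Let $\II_\lambda$ be the space of locally analytic functions $f\colon G_\p\to E[\varepsilon]$ with $f(bg)=(1+\varepsilon\lambda(b))f(g)$ for $b\in B$.
The group $G_\p$ acts by right translation, and there is an exact sequence
\begin{equation}\label{deformation}
0\too\II\xrightarrow{\ \varepsilon\ }\II_\lambda\too\II\too0.
\end{equation}
A locally analytic section of $G_\p\to B\backslash G_\p$ splits it topologically.
Pulling back to $i_{P_i}^\infty$ and pushing forward to $\St^{\an}$ gives an extension class $\mathcal E_i(\lambda)$.

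The construction of $\LI$-invariants comes with the following three facts.
\begin{enumerate}
\item[(L1)] The class $\mathcal E_i(\lambda)$ is linear in $\lambda$ and vanishes if $\lambda_i=0$. It is the pullback of a unique extension class of $v_{P_i}^\infty$ by $\St^{\an}$, which we denote in the same way (\cite[Section 2.2]{Di}, \cite[Section 2.4]{Ge}).
\item[(L2)] The restriction map $\bH^q(\St^{\ct})\to\bH^q(\St)$ is bijective (\cite[Proposition 3.11]{Ge}). Thus every $x\in\bH^q(\St)$ has a canonical extension $x^{\an}\in\bH^q(\St^{\an})$.
\item[(L3)] The sum $S_\pi$ of all $\T^\p$-submodules of $\bH^q(\St)$ isomorphic to $\sigma$ is non-zero (\cite[Proposition 3.6]{Ge}).
\end{enumerate}
The first two give a meaning to the next definition.
The third says that $\pi$ contributes to cohomology, so that the definition is not vacuous.
By cup product with an extension we mean its connecting homomorphism.

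\begin{Def}
The $\LI$-invariant $\LI_i=\LI_i(\pi,\p)^\epsilon$ is the space of those $\ell\in\Hom^{\ct}(F_\p^\ast,E)$ for which
\[x^{\an}\cup\mathcal E_i(\ell\circ i)=0\quad\text{in }\bH^{q+1}(v_{P_i}^\infty)\quad\text{for all }x\in S_\pi.\]
\end{Def}

For $x\in S_\pi$ let $\hat x\in\bH^q(\II)$ be the pullback of $x^{\an}$.
Apply the connecting homomorphism of \eqref{deformation} to $\hat x$ and restrict the result to $i_B^\infty\subseteq\II$.
This defines the \emph{obstruction class}
\[\ob_\lambda(x)\in\bH^{q+1}(i_B^\infty).\]
Since $(2\lambda-\lambda_i\circ i)\circ i^\vee=0$, (L1) and the naturality of connecting homomorphisms give
\begin{equation}\label{restriction}
2\ob_\lambda(x)|_{i_{P_i}^\infty}=\text{the pullback of }x^{\an}\cup\mathcal E_i(\lambda_i\circ i)\text{ along }i_{P_i}^\infty\to v_{P_i}^\infty.
\end{equation}

\section{L-invariants and the smooth principal series}\label{sec2}
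In this section we show that no information is lost in \eqref{restriction}.
Only smooth representations are involved.

\subsection{Iwahori--Hecke modules}
Let $\Hec$ be the $E$-valued Hecke algebra of $(G_\p,I)$ and put $C=\cind E$.
For a smooth representation $V$ we have $V^I=\Hom_{G_\p}(C,V)$.
Right multiplication by $U_t$ on $C^I=\Hec$ defines an endomorphism $U_t$ of $C$.
The double cosets $IwI$ with $w\in W$ form a basis of a semisimple subalgebra $\Hec_0\subseteq\Hec$.
We use the following classical results, which descend from $\CC$ to $E$.
\begin{enumerate}
\item[(H1)] The category $\mathcal R$ of smooth representations generated by their $I$-fixed vectors is closed under subquotients and contains $i_B^\infty$. The functor $V\mapsto V^I$ is an equivalence between $\mathcal R$ and the category of $\Hec$-modules, and $\St^I$ is one-dimensional (\cite{Bo}, \cite{Ca}, \cite[Section 3]{Be}).
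\item[(H2)] The algebra $\Hec$ is generated by units of finite order together with elements $h$ satisfying $(h+1)(h-N\p)=0$, where $N\p$ is the norm of $\p$ (\cite[Section 3]{IM}).
\item[(H3)] The $U_j$ are commuting units, and $\Hec=\Hec_0\cdot E[U_j^{\pm1}\mid j\in\Delta]$ (Bernstein; see \cite[Proposition 3.7]{Lu}).
\end{enumerate}

Let $\phi\in i_B^\infty$ be the characteristic function of $BI=B\overline N_1$.
We also write $\phi\colon C\to i_B^\infty$ for the associated map, and $Z$ for its kernel.

\begin{Lem}\label{presentation}
\begin{enumerate}[(i)]
\item We have $U_t\phi=\phi$ for all $t\in T^-$. The map $\phi$ is surjective, and $Z=\sum_j(U_j-1)C$. In particular $U_t=1$ on $\St^I$.
\item No $i_{P_i}^\infty$ has $\St$ as a constituent.
\item A finite-dimensional $\Hec$-module whose composition factors are all isomorphic to $\St^I$ is semisimple.
\end{enumerate}
\end{Lem}
\begin{proof}
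For $u$ as in \eqref{cosets}, the translate $ut\phi$ is the characteristic function of $Bt\overline N_1t^{-1}u^{-1}$.
These sets partition $B\overline N_1$, so $U_t\phi=\phi$.
The operator $IwI$ takes $\phi$ to a non-zero function supported on $BIw^{-1}I=Bw^{-1}I$.
These cells partition $G_\p$, so $h\mapsto h\phi$ is a bijection $\Hec_0\to(i_B^\infty)^I$.
By (H3) the module $\Hec/\sum_j\Hec(U_j-1)$ is spanned by $\Hec_0$.
It therefore maps isomorphically onto $(i_B^\infty)^I$, and (i) follows from (H1).

A character of the semisimple algebra $\Hec_0$ occurs only once in its regular representation.
Hence $\St$ occurs only once in $i_B^\infty$, namely as the quotient by $\sum_i i_{P_i}^\infty$.
This proves (ii).

Each generator in (H2) satisfies a separable polynomial.
On a module as in (iii) it has a single eigenvalue, so it acts by a scalar.
\end{proof}

\subsection{Cohomology of smooth representations}
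Hypothesis (SMO) involves the ramified places, which $\m$ does not see.
We therefore isolate $\pi$ by an element of the full Hecke algebra away from $\p$.
The image of $\T^\p$ in the endomorphisms of $\sigma\oplus\bigoplus_d\HH^d(X,E)$ is a finite-dimensional algebra.
Lifting an idempotent modulo its radical, we find $e\in\T^\p$ that acts as an idempotent on this module, as the identity on $\sigma$, and as zero on all simple subquotients not isomorphic to $\sigma$.
We put
\[Y=e\HH^q(X,E),\qquad\bH_e^d(V)=\bH^d(V)[1/e].\]
Inverting the operator $e$ is exact.
A class fixed by $e$ vanishes if and only if it vanishes after inverting $e$.
This applies to $x\in S_\pi$ and to all classes derived from it in Section \ref{sec1}.

\begin{Lem}\label{isolate}
We have $e\HH^d(X,E)=0$ for $d\ne q$.
The $\Hec$-module $Y$ is a direct sum of copies of $\St^I$, and it lies in the generalized eigenspace $\HH^q(X,E)_\m$.
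\end{Lem}
\begin{proof}
By Franke's theorem \cite[Theorem 18]{Fr}, the complex cohomology of $X$ is the $(\mathfrak g,K_\infty^\circ)$-cohomology of the space of automorphic forms of level $K^\p\times I$.
So each of its simple subquotients under $\T^\p\otimes\Hec$ has the form $({\pi'}^{\p,\infty})^{K^\p}\otimes(\pi'_\p)^I$, where $\pi'$ is automorphic with non-zero $(\mathfrak g,K_\infty^\circ)$-cohomology.
If such a subquotient of the $\epsilon$-part is not killed by $e$, its first factor is $\sigma\otimes\CC$.
Then $\pi'$ agrees with $\pi$ at the finite places other than $\p$, and (SMO) shows that $\pi'_\p$ is the Steinberg representation.

It follows that $\m$ acts nilpotently on $e\HH^d(X,E)$ and that all composition factors of this $\Hec$-module are $\St^I$.
Now apply (NE) and Lemma \ref{presentation} (iii).
\end{proof}

\begin{Lem}\label{ext}
For $V\in\mathcal R$ there are natural isomorphisms
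\[\bH_e^q(V)\cong\Hom_\Hec(V^I,Y),\qquad\bH_e^{q+1}(V)\cong\Ext^1_\Hec(V^I,Y).\]
In particular, $\bH^q_e$ takes surjections in $\mathcal R$ to injections, and $Y\ne0$.
\end{Lem}
\begin{proof}
Let $V_0$ be a direct sum of copies of $C$.
Then $\bH^d(V_0)$ is the corresponding product of copies of $\HH^d(X,E)$, on which $e$ is idempotent.
By Lemma \ref{isolate}, $\bH_e^d(V_0)$ vanishes for $d\neq q$ and equals $\Hom_\Hec(V_0^I,Y)$ for $d=q$.

By (H1) every $V\in\mathcal R$ fits into an exact sequence $0\to V_1\to V_0\to V\to0$ in $\mathcal R$ with $V_0$ as above.
For $d<q$ the map $\bH_e^{d-1}(V_1)\to\bH_e^d(V)$ is onto, so by induction on $d$ the functor $\bH_e^d$ vanishes on $\mathcal R$.
We are left with the exact sequence
\[0\too\bH_e^q(V)\too\bH_e^q(V_0)\too\bH_e^q(V_1)\too\bH_e^{q+1}(V)\too0.\]
Pulling classes back along elements of $V^I=\Hom_{G_\p}(C,V)$ defines a natural map $\bH_e^q(V)\to\Hom_\Hec(V^I,Y)$.
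Both sides are left exact and the map is bijective on sums of copies of $C$, so it is always bijective.
As $V_0^I$ is free over $\Hec$, the sequence then identifies $\bH_e^{q+1}(V)$ with $\Ext^1_\Hec(V^I,Y)$.
Finally, $\bH^q_e(\St)\neq0$ by (L3), whence $Y\ne0$.
\end{proof}

\subsection{The first vanishing criterion}

\begin{Pro}\label{first}
Let $\lambda\in\Hom^{\ct}(T,E)$.
Then $\ob_\lambda$ vanishes on $S_\pi$ if and only if $\lambda_i\in\LI_i$ for all $i\in\Delta$.
\end{Pro}
\begin{proof}
Put $\Sigma=\sum_ii_{P_i}^\infty\subseteq i_B^\infty$.
By \eqref{restriction} it suffices to show that the three maps
\[\bH_e^{q+1}(i_B^\infty)\to\bH_e^{q+1}(\Sigma)\to\bigoplus_{i}\bH_e^{q+1}(i_{P_i}^\infty),
\qquad
\bH_e^{q+1}(v_{P_i}^\infty)\to\bH_e^{q+1}(i_{P_i}^\infty)\]
are injective.
The kernel of the first is a quotient of $\bH_e^{q+1}(\St)=\Ext^1_\Hec(\St^I,Y)$, which is zero by Lemma \ref{presentation} (iii).
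The other two are induced by the surjections $\bigoplus_ii_{P_i}^\infty\to\Sigma$ and $i_{P_i}^\infty\to v_{P_i}^\infty$.
The kernel $V$ of either surjection has finite length and, by Lemma \ref{presentation} (ii), no constituent $\St$.
Hence $\bH_e^q(V)=\Hom_\Hec(V^I,Y)=0$, and the long exact sequence gives the claim.
\end{proof}

\section{Overconvergent cohomology}\label{sec3}
We now bring in the family through $\pi$ and compute the obstruction class from its Hecke eigenvalues.
Together with Proposition \ref{first} this gives the theorem.

\subsection{Slope zero parts}
Let $\Ws$ be the rigid space over $E$ of continuous characters of $T_0$, and let $\Oc$ be its local ring at $\cf$.
Take a small closed polydisc $\Uc\subseteq\Ws$ centred at $\cf$, with ring of functions $R=E\langle k_1,\dots,k_m\rangle$ and universal character $\chi_\Uc$.
We will specialize $\chi_\Uc$ along two kinds of maps $R\to A$: the quotient maps to $R/(k_1,\dots,k_l)$ for $0\le l\le m$, and the tangent vectors $R\to E[\varepsilon]$ at $\cf$.

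Fix an integer $n$ that is large enough for $\chi_\Uc$.
For a specialization $\kappa\colon T_0\to A^\ast$ let $\An_\kappa$ be the Banach module of functions $f\colon I\to A$ that satisfy $f(bg)=\kappa(b)f(g)$ for $b\in B\cap I$ and are rigid analytic on the cosets of the congruence subgroup of level $\p^n$.
Let $\Di_\kappa$ be its continuous $A$-linear dual.
We abbreviate $\An=\An_\cf$ and $\Di_\Uc=\Di_{\chi_\Uc}$.
Restriction to $\overline N_1$ identifies $\An_\kappa$ with $\An\,\widehat\otimes\,A$ as a Banach module.
For $t\in T^-$ define $\psi_t$ on $\An_\kappa$ by $(\psi_tf)(u)=f(tut^{-1})$ for $u\in\overline N_1$.
Writing $[g,f]$ for the translate by $g$ of $f\in\An_\kappa\subseteq\cind\An_\kappa$, the usual Hecke operator is
\begin{equation}\label{Ut}
U_t[g,f]=\sum_{u\in\overline N_1/t\overline N_1t^{-1}}[gut,\psi_t(u^{-1}f)].
\end{equation}
It acts on $\HH^d(X,\Di_\kappa)$ by transposition and commutes with $\T^\p$.
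For $A=E$ or $E[\varepsilon]$ the same applies to Banach subquotients of $\An_\kappa$ that inherit the actions of $I$ and of the $\psi_t$.
On the constants $E\subseteq\An$ we recover the operator $U_t$ on $C$.

We recall what localization at $\m$ means for all these coefficient modules; see \cite[Sections 2.3 and 4.2]{Ur} and \cite[Sections 2.3 and 3.1]{Ha}.
Let $s$ be a high power of $\prod_jt_j$, so that $\psi_s$ is compact.
The cohomology is computed by the dual of a complex of Banach modules on which $U_s$ acts compactly.
After shrinking $\Uc$, Riesz theory gives each cohomology group $N$ a slope decomposition $N^{\le0}\oplus N^{>0}$ for $U_s$, with $N^{\le0}$ finitely generated over $A$.
These decompositions are respected by Hecke-equivariant maps and by specialization.
One defines $N_\m$ as the localization of $N^{\le0}\otimes_R\Oc$ at the maximal ideal $(\m,k_1,\dots,k_m)$ of $\T_{\sph}\otimes\Oc$.
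This operation preserves long exact sequences.
For $A=E$ or $E[\varepsilon]$, the module $N_\m$ is the generalized eigenspace of $\m$, a direct summand of $N$.

\begin{Lem}\label{control}
For all $d$ we have $\HH^d(X,(\An/E)')_\m=0$.
Consequently $\HH^d(X,\Di_\cf)_\m\cong\HH^d(X,E)_\m$, and this vanishes for $d\ne q$.
\end{Lem}
\begin{proof}
Give $\An/E$ an $I$-invariant Banach norm, and let $L$ be the unit ball of its dual.
Conjugation by powers of $s$ contracts $\overline N_1$ to the identity.
Taylor expansion at the identity therefore shows that $\psi_t$ has norm at most $|p|$ on $\An/E$ for some power $t$ of $s$.
By \eqref{Ut}, the operator $U_t$ on the $p$-adically complete module $\Coind L$ is then divisible by $p$.
So $U_t-1$ is invertible on $\Coind L$, and hence on $\HH^d(X,L)$.

Arithmetic groups are of type $\mathrm{FP}_\infty$ by \cite{BS}, so $\HH^d(X,(\An/E)')=\HH^d(X,L)[1/p]$.
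Since $U_t-1\in\m$, the generalized eigenspace of $\m$ in this group is zero.
The remaining claims follow from the long exact sequence and (NE).
\end{proof}

\begin{Lem}\label{lift}
The specialization map $\HH^q(X,\Di_\Uc)_\m\to\HH^q(X,\Di_\cf)_\m$ is surjective.
\end{Lem}
\begin{proof}
Let $\Di^{(l)}$ be the module $\Di_\kappa$ for $A=R/(k_1,\dots,k_l)$, so that $\Di^{(0)}=\Di_\Uc$ and $\Di^{(m)}=\Di_\cf$.
An orthonormal basis of $\An$ identifies $\Di^{(l)}$ with the bounded sequences in $A$.
Hence the sequences
\[0\too\Di^{(l-1)}\xrightarrow{\ k_l\ }\Di^{(l-1)}\too\Di^{(l)}\too0\]
are exact.
If $\HH^{q+1}(X,\Di^{(l)})_\m=0$, then $k_l$ is surjective on $\HH^{q+1}(X,\Di^{(l-1)})_\m$, and this module vanishes by Nakayama's lemma.
Starting from Lemma \ref{control} for $l=m$, we get vanishing in degree $q+1$ for all $l$.
So every map $\HH^q(X,\Di^{(l-1)})_\m\to\HH^q(X,\Di^{(l)})_\m$ is onto.
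\end{proof}

\subsection{First-order families}
Of the \'etaleness condition of \cite{GR} we need only the part that concerns the operators at $\p$.

\begin{Def}
The ideal $\m$ is \emph{$\p$-\'etale} (with respect to $\epsilon$) if each $U_j$ acts on $\HH^q(X,\Di_\Uc)_\m$ by a scalar $\alpha_j\in\Oc$.
\end{Def}

Assume this from now on.
By Lemmas \ref{control} and \ref{lift}, $U_j$ acts on the non-zero space $Y\subseteq\HH^q(X,E)_\m$ by $\alpha_j(\cf)$, so $\alpha_j(\cf)=1$.
Let $\chi_\alpha\colon T\to\Oc^\ast$ be the character that extends $\chi_\Uc$ and sends $t_j$ to $\alpha_j$.
For a tangent vector $v\colon\Oc\to E[\varepsilon]$ define $\partial_v\chi_\alpha\in\Hom^{\ct}(T,E)$ by
\[v\circ\chi_\alpha=1+\varepsilon\,\partial_v\chi_\alpha.\]
By the definition of $\Ws$, the map $v\mapsto\partial_v\chi_\alpha|_{T_0}$ is an isomorphism from the tangent space onto $\Hom^{\ct}(T_0,E)$.

Fix $v$, put $\kappa=v\circ\chi_\Uc$, and consider
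\[M=\{f\in\An_\kappa\mid f\text{ is constant modulo }\varepsilon\}.\]
This is a closed $E[\varepsilon]$-submodule, stable under $I$ and the $\psi_t$.
We write $r$ for the reduction map $M\to E$ and for the induced map $\cind M\to C$.

\begin{Lem}\label{module}
The map $r^\ast\colon\HH^q(X,E)_\m\to\HH^q(X,M')_\m$ is injective, and $U_j$ acts on its target by $1+\varepsilon\,\partial_v\chi_\alpha(t_j)$.
\end{Lem}
\begin{proof}
The kernel of $r$ is $\varepsilon\An_\kappa\cong\An$, and $\HH^{q-1}(X,\Di_\cf)_\m=0$ by Lemma \ref{control}.
This gives the injectivity.

Taking the coefficient of $\varepsilon$ is an $E[\varepsilon]$-linear isomorphism $\Di_\kappa\cong\An_\kappa'$.
Since $\An_\kappa/M=\An/E$, Lemma \ref{control} identifies $\HH^q(X,M')_\m$ with $N=\HH^q(X,\Di_\kappa)_\m$.
Put $N_0=\HH^q(X,\Di_\cf)_\m$.
The sequence $0\to\Di_\cf\xrightarrow{\varepsilon}\Di_\kappa\to\Di_\cf\to0$ gives an exact sequence $N_0\to N\to N_0$, and the composite $N\to N_0\to N$ is multiplication by $\varepsilon$.
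By Lemma \ref{lift} the image of $\HH^q(X,\Di_\Uc)_\m$ in $N$ maps onto $N_0$.
Hence $N/\varepsilon N=N_0$, and this image generates $N$ over $E[\varepsilon]$.
On it $U_j$ acts by $v(\alpha_j)$.
\end{proof}

\subsection{The second vanishing criterion and the main theorem}\label{formula}

\begin{Pro}\label{second}
Let $\lambda\in\Hom^{\ct}(T,E)$, and let $v$ be the tangent vector for which $\partial_v\chi_\alpha$ and $\lambda$ agree on $T_0$.
Let $x\in S_\pi$ be non-zero.
Then $\ob_\lambda(x)=0$ if and only if $\lambda=\partial_v\chi_\alpha$.
\end{Pro}
\begin{proof}
Let $y\in Y=\bH_e^q(C)$ be the pullback of $\hat x$ along $\phi\colon C\to i_B^\infty\subseteq\II$.
It is also the pullback of $x$ along the surjection $C\to\St$, so $y\ne0$ by Lemma \ref{ext}.
Form the fibre product
\[J=\{(f,c)\in\II_\lambda\times C\mid f\bmod\varepsilon=\phi(c)\}.\]
It contains $\II$, embedded by $f\mapsto(\varepsilon f,0)$, and $Z$, embedded by $c\mapsto(0,c)$.
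We have $J/\II=C$ and $\bH_e^{q+1}(C)=0$.
Hence $\hat x$ extends to a class $\tilde x\in\bH_e^q(J)$.
Let $y_j\in Y$ be the pullback of $\tilde x$ along $U_j-1\colon C\to Z\subseteq J$.
We will show:
\begin{enumerate}[(a)]
\item $\ob_\lambda(x)=0$ if and only if $y_j=0$ for all $j$;
\item $y_j=(\partial_v\chi_\alpha-\lambda)(t_j)\cdot y$.
\end{enumerate}
This proves the proposition, because $T_0$ and the $t_j$ generate $T$.

\smallskip
\emph{Proof of} (a).
The two projections of $J$ map the exact sequence
\[0\too\II\oplus Z\too J\too i_B^\infty\too0\]
to \eqref{deformation} and to $0\to Z\to C\to i_B^\infty\to0$.
Its connecting homomorphism kills the restriction $(\hat x,\tilde x|_Z)$ of $\tilde x$.
By naturality this says
\[\ob_\lambda(x)+\delta(\tilde x|_Z)=0,\]
where $\delta\colon\bH_e^q(Z)\to\bH_e^{q+1}(i_B^\infty)$ is the connecting homomorphism of the last sequence.

By Lemma \ref{presentation} (i) the maps $U_j-1$ define a surjection $C^\Delta\to Z$.
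By Lemma \ref{ext} it induces an injection $\bH_e^q(Z)\to Y^\Delta$, which sends $\tilde x|_Z$ to $(y_j)_j$.
The composite $Y=\bH_e^q(C)\to\bH_e^q(Z)\to Y^\Delta$ is zero, since $U_j=1$ on $Y$.
So its first arrow is zero, which means that $\delta$ is injective.
Claim (a) follows.

\smallskip
\emph{Proof of} (b).
Put $\chi=1+\varepsilon\lambda$; its restriction to $T_0$ is $\kappa$.
Each $f\in M$ extends uniquely to a function $f^\natural\in\II_\lambda$ supported on $BI$, and $f^\natural\bmod\varepsilon=r(f)\phi$.
Thus we have a continuous $G_\p$-equivariant map
\[\iota\colon\cind M\too J,\qquad[g,f]\longmapsto\big(gf^\natural,[g,r(f)]\big).\]
Let $t$ and $u$ be as in \eqref{Ut}.
The function $ut\cdot(\psi_t(u^{-1}f))^\natural$ is supported on $Bt\overline N_1t^{-1}u^{-1}$.
At a point $\bar n\in t\overline N_1t^{-1}u^{-1}$ it takes the value
\[\chi(t)\cdot\psi_t(u^{-1}f)(t^{-1}\bar nut)=\chi(t)\cdot(u^{-1}f)(\bar nu)=\chi(t)f(\bar n).\]
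Summing over $u$ gives $\chi(t)f^\natural$.
So the first component of $\iota$, which is $E[\varepsilon]$-linear, kills the image of $U_t-\chi(t)$.
The second component is $r$, which commutes with $U_t$ and kills the image of $\varepsilon$.
Therefore
\[\iota\circ(U_j-\chi(t_j))=\big(0,(U_j-1)\circ r\big),\qquad\iota\circ\varepsilon=(\varepsilon\,\phi\circ r,0).\]
For the class $z=\iota^\ast\tilde x\in\HH^q(X,M')[1/e]$ these identities read
\[\big(U_j-1-\varepsilon\lambda(t_j)\big)z=r^\ast y_j,\qquad\varepsilon z=r^\ast y.\]

Now project to the direct summand $\HH^q(X,M')_\m[1/e]$.
It contains $r^\ast Y$ by Lemma \ref{isolate}, so the right-hand sides do not change.
By Lemma \ref{module} we have $U_j-1=\varepsilon\,\partial_v\chi_\alpha(t_j)$ on this summand, and thus
\[r^\ast y_j=(\partial_v\chi_\alpha-\lambda)(t_j)\cdot r^\ast y.\]
By the same lemma $r^\ast$ is injective on $Y$.
This proves (b).
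\end{proof}

\begin{Thm}[Gehrmann--Rosso]\label{main}
Assume \textup{(SMO)} and \textup{(NE)}, and let $\m$ be $\p$-\'etale with respect to $\epsilon$.
Then for every $i\in\Delta$ we have
\[\LI_i(\pi,\p)^\epsilon=\{\partial_v\chi_\alpha\circ i^\vee\mid v\text{ a tangent vector of }\Uc\text{ at }\cf\}\]
and
\[\Hom^{\ct}(F_\p^\ast,E)=\LI_i(\pi,\p)^\epsilon\oplus E\cdot\ord_\p.\]
In particular, $\LI_i(\pi,\p)^\epsilon$ contains all first derivatives of $\chi_\alpha\circ i^\vee$ at $\cf$ and has codimension one.
\end{Thm}
\begin{proof}
Let $\Lambda\subseteq\Hom^{\ct}(T,E)$ be the space of all $\partial_v\chi_\alpha$.
Restriction to $T_0$ maps it isomorphically onto $\Hom^{\ct}(T_0,E)$, so
\[\Hom^{\ct}(T,E)=\Lambda\oplus\Hom(T/T_0,E).\]
The simple coroots form a basis of the rational cocharacter space of $T$.
Hence $\lambda\mapsto(\lambda_i)_i$ is an isomorphism
\[\Hom^{\ct}(T,E)\too\bigoplus_{i\in\Delta}\Hom^{\ct}(F_\p^\ast,E),\]
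and it takes $\Hom(T/T_0,E)$ onto $\bigoplus_iE\cdot\ord_\p$.
Since $S_\pi\ne0$, Propositions \ref{first} and \ref{second} say that it takes $\Lambda$ onto $\bigoplus_i\LI_i$.
Both assertions follow by looking at the $i$-th summand.
\end{proof}

\begin{Exa}
Let $G=\PGL_2$ over $\Q$, and let $\pi$ come from the newform $f$ of the introduction.
Take $B$ upper triangular and $t_i=\diag(1,p)$ for the only simple root $i$.
Weight $k$ corresponds to the character $\diag(a,d)\mapsto\langle d/a\rangle^{(k-2)/2}$ of $T_0$, where $\langle\cdot\rangle$ is the projection to the principal units, and $\alpha_i=a_p(k)$.
As $i^\vee(a)=\diag(a,a^{-1})$ and $i^\vee(p)=t_i^{-2}$, the derivative of $\chi_\alpha\circ i^\vee$ at $k=2$ is
\[-\log_p-2a_p'(2)\ord_p,\]
where $\log_p(p)=0$.
The number $\LI^\pm(f)$ is characterized by $\log_p-\LI^\pm(f)\ord_p\in\LI_i(\pi,p)^\pm$, so Theorem \ref{main} gives \eqref{classical}.
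\end{Exa}

\end{document}
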